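\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ON}{\Omega_{N}}
\newcommand{\OPN}{\Omega_{\pm N}}
\newcommand{\UPN}{\mathcal{U}_{\beta,\pm N}}
\newcommand{\SPN}{\mathcal{S}_{\beta,\pm N}}
\newcommand{\G}{\Gamma_{\beta,N}}

\title[Intersections of Cantor sets and a tent map]{\bf Intersections of homogeneous Cantor sets and a tent map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be the $N$-part homogeneous Cantor set, $1/(2N-1)<\beta<1/N$, and let $\UPN$ be the set of points of $\G-\G$ with only one code. Kong, Li and Dekking found a transcendental number $\beta_c$ such that $\UPN$ has positive Hausdorff dimension for $\beta<\beta_c$, is a set of dimension zero with the cardinality of the continuum for $\beta=\beta_c$, and is countably infinite for $\beta>\beta_c$. We give a short proof that uses neither lexicographic order nor combinatorics on words. Taking absolute values turns the problem into one about the map $y\mapsto|1-y|/\beta$, and all three cases follow from the formula for its second iterate. We also recover the second critical point $\alpha_c$, which concerns the self-similarity of $\G\cap(\G+t)$.
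\end{abstract}

\maketitle

\section{Introduction}

A nonempty compact set $X\subseteq\mathbb R$ is \emph{self-similar} if it is the union of its images under finitely many contracting similarities. Fix an integer $N\ge2$ and $\beta\in(1/(2N-1),1/N)$, and write $\ON=\{0,\dots,N-1\}$ and $\OPN=\ON-\ON$. The \emph{$N$-part homogeneous Cantor set} is the self-similar set
\[
\G=\Big\{\frac{1-\beta}{N-1}\sum_{\ell=1}^\infty j_\ell\beta^{\ell-1}:\ j_\ell\in\ON\Big\}.
\]
It meets $\G+t$ exactly when $t$ has a \emph{code}, that is, a sequence $(t_\ell)_{\ell=1}^\infty$ in $\OPN$ with
\[
t=\frac{1-\beta}{N-1}\sum_{\ell=1}^\infty t_\ell\beta^{\ell-1}.
\]
We study the sets
\begin{align*}
\UPN&:=\{t\in[-1,1]:\ t\text{ has exactly one code}\},\\
\SPN&:=\{t\in\UPN:\ \G\cap(\G+t)\text{ is self-similar}\}.
\end{align*}

Kong, Li and Dekking \cite{KLD} determined the critical points $\beta_c$ and $\alpha_c$ at which these two sets lose their positive dimension. Their main theorem, the one on $\UPN$, is the analogue for $2N-1$ digits of a theorem of Glendinning and Sidorov \cite{GS} for two digits, and $\beta_c$ is the reciprocal of a constant of Komornik and Loreti \cite{KL}. The proof in \cite{KLD} rests on the lexicographic theory of quasi-greedy expansions, on inequalities from \cite{KL}, on six further lemmas about words, and on the dimension formula for graph-directed sets.

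The method used here is period-doubling renormalization, which is classical for tent maps (cf.~\cite{MS}) and has a history in this subject. Sidorov's survey \cite[Section 2.2]{Sid} treats unique expansions as orbits avoiding a hole. It announces renormalization proofs with Glendinning, also for larger alphabets; we have not seen those proofs. Unique expansions were linked to unimodal maps by Allouche and Cosnard \cite{AC2} and to trapezoidal maps by Allouche, Clarke and Sidorov \cite{ACS}. Renormalization of binary sequences by the Thue--Morse substitution is used in \cite{ACS} and, much more generally, by Komornik, Steiner and Zou \cite{KSZ}. Tent maps with a gap were studied by \.Zyczkowski and Bollt \cite{ZB}, and the Thue--Morse product used below occurs as a threshold for sums with digits $0,\pm1$ in work of Dubickas \cite{Dub}. Our contribution is to carry out both the reduction and the renormalization by affine changes of a real variable, keeping track of the slope as well as the hole. Then no sequences have to be compared, and dimensions are preserved at every step.

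The paper is arranged as follows. Section 2 reduces $\UPN$ to the set of points whose orbit under a tent map avoids a hole, and Section 3 finds the size of that set. The main theorem is stated and deduced in Section 4 (Theorem \ref{th:U}). It shows in particular that $\beta_c$ is the root of
\[
(1-\beta)^2\prod_{n=0}^\infty\big(1-\beta^{2^n}\big)=(2N-1)\beta-1 .
\]
Section 5, which is not needed for the main theorem, treats $\SPN$ (Theorem \ref{th:S}). From dimension theory we use only that $\dim_H$ is invariant under similarities and countably stable, and that two similarities of ratio $b<1/2$ with distinct fixed points generate a set of dimension $\log2/\log(1/b)$ (cf.~\cite{Fal}). A theorem of Mahler is quoted for the transcendence of $\beta_c$ and for nothing else. Countable sets may be finite or empty.

\section{Dynamical description of $\UPN$}

Put
\[
M:=\frac{(N-1)\beta}{1-\beta}\in\Big(\frac12,1\Big),\qquad c:=1-M=\frac{1-N\beta}{1-\beta}\in\Big(0,\frac12\Big).
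\]
The \emph{remainders} of a code $(t_\ell)$ of $t$ are the numbers $x_k=\sum_{\ell\ge1}t_{k+\ell}\beta^\ell\in[-M,M]$. They satisfy
\begin{equation}\label{eq:rem}
x_0=Mt,\qquad x_{k-1}=\beta(t_k+x_k).
\end{equation}
Since $2M>1$, the intervals $\beta(d+[-M,M])$, $d\in\OPN$, cover $[-M,M]$. Hence every point of $[-M,M]$ is a sum $\sum_{\ell\ge1}d_\ell\beta^\ell$ with $d_\ell\in\OPN$. We begin with the standard uniqueness criterion (cf.~\cite[Theorem 2.2]{KLD}).

\begin{lemma}\label{lem:unique}
A code $(t_\ell)$ of $t$ is its only code if and only if for all $k\ge1$
\[
x_k<c\quad\text{whenever }t_k<N-1,\qquad x_k>-c\quad\text{whenever }t_k>1-N.
\]
In that case, either $t=\pm1$ or $|x_k|<c$ for all large $k$.
\end{lemma}

\begin{proof}
Let $j\ge1$. There is a code of $t$ beginning with $t_1\dots t_{k-1}(t_k+j)$ if and only if $t_k+j\le N-1$ and $x_k-j\ge-M$. This holds for some $j$ exactly when it holds for $j=1$, that is, when $t_k<N-1$ and $x_k\ge c$. Smaller digits are handled symmetrically, and the criterion follows.

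Now let the code be unique and $x_k\ge c$ for some $k\ge1$. Then $t_k=N-1$, so $x_{k-1}=(1-\beta)M+\beta x_k\ge x_k\ge c$. Going backwards, $t_1=\dots=t_k=N-1$. So if $x_k\ge c$ infinitely often, then $t=1$. Likewise, if $x_k\le-c$ infinitely often, then $t=-1$.
\end{proof}

For $0<b<1$ consider the (inverted) tent map and its two fixed points
\[
T_b(y):=\frac{|1-y|}{b}\quad(y\ge0),\qquad p_b:=\frac1{1+b},\qquad q_b:=\frac1{1-b}.
\]
On $[1,\infty)$ the map $T_b$ multiplies $y-q_b$ by $1/b$, so an orbit is bounded if and only if it stays in $[0,q_b]$. For $r>0$ define the compact set
\[
K(b,r):=\{y\ge 0:\ r\le T_b^k(y)\le q_b\text{ for all }k\ge0\}.
\]

We pass from remainders to $T_\beta$ by the folding map $h:[-\frac12,\frac12]\to[0,q_\beta]$, which also gives the size of the hole:
\[
h(x):=\frac{1-2|x|}{1-\beta},\qquad r(\beta):=h(c)=\frac{(2N-1)\beta-1}{(1-\beta)^2}.
\]
Note that $|x|<c$ if and only if $h(x)>r(\beta)$. Substitution gives
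\[
T_\beta(h(x))=\frac{\big|\,2|x|/\beta-1\,\big|}{1-\beta},
\]
from which we read off two properties.

\smallskip
\textbf{(P1)} $T_\beta(h(x))\le q_\beta$ if and only if $|x|\le\beta$.

\textbf{(P2)} If $|x|\le\beta$ and $x=\beta(d+x')$ with $d\in\mathbb Z$ and $|x'|\le\frac12$, then $h(x')=T_\beta(h(x))$.

\smallskip\noindent
For (P2), observe that $|x'|$ is the distance from $|x|/\beta\in[0,1]$ to $\{0,1\}$, so that $1-2|x'|=\big|2|x|/\beta-1\big|$.

\begin{proposition}\label{prop:fold}
Let $K=K(\beta,r(\beta))$.

{\rm(a)} $\UPN$ contains all but countably many points of a similar copy of $K$.

{\rm(b)} If $c\le\beta$, then $\UPN$ is covered by $\{-1,1\}$ and countably many similar copies of $K$.
\end{proposition}

\begin{proof}
(a) Take $y\in K$ whose orbit never equals $r(\beta)$. This excludes countably many points, as $T_\beta$ is at most two-to-one. Let $x_0=(1-(1-\beta)y)/2$, so that $h(x_0)=y$. Recursively, let $t_k$ be an integer nearest to $x_{k-1}/\beta$, and let $x_k=x_{k-1}/\beta-t_k$. If $h(x_{k-1})=T_\beta^{k-1}(y)$, then (P1) gives $|x_{k-1}|\le\beta$, whence $|t_k|\le1$, and (P2) gives $h(x_k)=T_\beta^k(y)$. By induction, $(t_\ell)$ is a code of $x_0/M$ whose remainders satisfy $h(x_k)>r(\beta)$, that is, $|x_k|<c$. So $x_0/M\in\UPN$ by Lemma \ref{lem:unique}.

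(b) Let $t\in\UPN\setminus\{-1,1\}$. By Lemma \ref{lem:unique} there is an $n$ with $|x_k|<c\le\beta$ for all $k\ge n$. By (P2) the numbers $h(x_k)$, $k\ge n$, form a $T_\beta$-orbit, and they lie in $(r(\beta),q_\beta]$. Thus $h(x_n)\in K$. Once $n$, the digits $t_1,\dots,t_n$ and the sign of $x_n$ are fixed, $t$ is a nonconstant affine function of $h(x_n)$ by \eqref{eq:rem}.
\end{proof}

\section{The self-similar structure of $K(b,r)$}

For $0<b<1$ let $P(b):=\prod_{n\ge0}(1-b^{2^n})$. Then
\begin{equation}\label{eq:P}
P(b)=(1-b)P(b^2),\qquad 1>P(b)\ge1-\sum_{n\ge0}b^{2^n}>1-\frac b{1-b}.
\end{equation}
The following lemma is the heart of the paper.

\begin{lemma}\label{lem:renorm}
Let $K=K(b,r)$ and $K'=K\big(b^2,r/(1-b)\big)$.

{\rm(a)} $(1-b)K'\subseteq K$.

{\rm(b)} If $r\ge P(b)$, then $K$ is covered by $\{q_b\}$ and countably many similar copies of $K'$.
\end{lemma}

\begin{proof}
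Write $T,p,q$ for $T_b,p_b,q_b$. For $0\le y\le1$ we have
\begin{equation}\label{eq:T2}
T^2(y)=\frac{|1-b-y|}{b^2}=(1-b)\,T_{b^2}\Big(\frac y{1-b}\Big).
\end{equation}
Since $(1-b)q_{b^2}=p<1$, it follows that
\begin{equation}\label{eq:even}
(1-b)K'=\{y\ge 0:\ T^{2k}(y)\in[r,p]\text{ for all }k\ge0\}.
\end{equation}

(a) For $y$ in this set, the odd iterates lie in $T([r,p])\subseteq[p,1/b]$. So the whole orbit is bounded and at least $r$, which means that $y\in K$.

(b) Let $y\in K\setminus\{q\}$. Since $q$ is repelling, the orbit of $y$ enters $[r,1)$. Since $T$ maps $(p,1)$ into $(0,p)$, the orbit contains a point $z\in[r,p]$. Now
\[
p=1-b+b^2p,\qquad r\ge(1-b)P(b^2)>(1-b)\Big(1-\frac{b^2}{1-b^2}\Big)=1-b-b^2p
\]
by \eqref{eq:P}. So every point of $[r,p]$ is within $b^2p$ of $1-b$, and \eqref{eq:T2} shows that $T^2\le p$ on $[r,p]$. As the orbit never falls below $r$, all even iterates of $z$ stay in $[r,p]$. Hence $z\in(1-b)K'$ by \eqref{eq:even}. Finally, $y$ is the image of $z$ under a finite composition of the inverse branches $u\mapsto1\pm bu$ of $T$.
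\end{proof}

\begin{proposition}\label{prop:tent}
Let $0<b<1$, $r>0$ and $K=K(b,r)$.

{\rm(1)} If $r<P(b)$, then $\dim_HK>0$.

{\rm(2)} If $r=P(b)$, then $|K|=2^{\aleph_0}$ and $\dim_HK=0$.

{\rm(3)} If $r>P(b)$, then $K$ is countable.
\end{proposition}

\begin{proof}
Put $b_n=b^{2^n}$, $r_0=r$, $r_{n+1}=r_n/(1-b_n)$ and $K_n=K(b_n,r_n)$. By \eqref{eq:P},
\[
r_n/P(b_n)=r/P(b)\quad\text{for all }n,\qquad\text{and hence}\qquad r_n\to r/P(b).
\]
Applying Lemma \ref{lem:renorm} repeatedly, we see that $K$ contains a similar copy of each $K_n$. If $r\ge P(b)$, then for each $n$ it is also covered by a countable set and countably many similar copies of $K_n$.

For $b_n<1/2$ let $C_n$ be the self-similar set generated by $u\mapsto1\pm b_nu$. It is the set of points with bounded $T_{b_n}$-orbit, so $K_n\subseteq C_n$. It has dimension $\log2/\log(1/b_n)$, and it lies within $b_n/(1-b_n)$ of the point $1$.

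(1) Here $\lim r_n<1$. For large $n$ we get $r_n<\min C_n$, so $K_n=C_n$ and $\dim_HK>0$.

(3) Here $\lim r_n>1$. For large $n$ we get $r_n>\max C_n$, so $K_n=\emptyset$ and $K$ is countable.

(2) We have $\dim_HK\le\dim_HC_n\to0$. Since $r_n=P(b_n)<1$, each $K_n$ contains $q_{b_n}$ and is therefore nonempty. Moreover, $K_n$ contains two disjoint similar copies of $K_{n+1}$, namely
\[
(1-b_n)K_{n+1}\subseteq(0,1)\quad\text{and its preimage}\quad 1+b_n(1-b_n)K_{n+1}\subseteq(1,\infty).
\]
Each infinite sequence of choices between the two copies gives a decreasing sequence of nonempty compact subsets of $K$. Different sequences of choices give disjoint intersections, so $|K|=2^{\aleph_0}$.
\end{proof}

\section{The critical point for $\UPN$}

Let $(\tau_\ell)_{\ell\ge0}=0110\,1001\dots$ be the Thue--Morse sequence: $\tau_\ell$ is the parity of the sum of the binary digits of $\ell$. Put $\lambda_\ell=N-1+\tau_\ell-\tau_{\ell-1}\ge0$ for $\ell\ge1$. As in \cite{KLD}, let $\beta_c$ be the positive solution of $\sum_{\ell\ge1}\lambda_\ell\beta^\ell=1$.

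\begin{theorem}[{\cite[Theorem 4.6]{KLD}}]\label{th:U}
For every $N\ge2$, the number $\beta_c$ is transcendental and lies in $(1/(2N-1),1/N)$. Moreover:

{\rm(1)} if $\beta\in(1/(2N-1),\beta_c)$, then $\dim_H\UPN>0$;

{\rm(2)} if $\beta=\beta_c$, then $|\UPN|=2^{\aleph_0}$ and $\dim_H\UPN=0$;

{\rm(3)} if $\beta\in(\beta_c,1/N)$, then $|\UPN|=\aleph_0$.
\end{theorem}

\begin{proof}
Expanding the product gives $P(\beta)=\sum_{\ell\ge0}(1-2\tau_\ell)\beta^\ell$. Therefore, for $0<\beta<1$,
\[
\sum_{\ell\ge1}\lambda_\ell\beta^\ell-1=-c+(1-\beta)\sum_{\ell\ge0}\tau_\ell\beta^\ell=\frac{1-\beta}2\big(r(\beta)-P(\beta)\big).
\]
The left side is strictly increasing in $\beta$, so $r(\beta)-P(\beta)$ has the sign of $\beta-\beta_c$. As $r(1/(2N-1))=0$ and $r(1/N)>1$, the root $\beta_c$ lies in the stated interval.

Thus the three cases of the theorem are the three cases of Proposition \ref{prop:tent} for $K=K(\beta,r(\beta))$. Proposition \ref{prop:fold}(a) now yields (1) and the cardinality in (2). If $\beta\ge\beta_c$, then by \eqref{eq:P}
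\begin{equation}\label{eq:cb}
h(c)=r(\beta)\ge P(\beta)>1-\frac\beta{1-\beta}=h(\beta),\qquad\text{so}\quad c<\beta .
\end{equation}
Hence Proposition \ref{prop:fold}(b) yields the dimension in (2) and countability in (3). The set $\UPN$ is always infinite, since by Lemma \ref{lem:unique} the code $(N-1)^n0^\infty$ of $1-\beta^n$ is unique for each $n\ge1$.

Finally, Mahler \cite{Mah} proved that $P(z)$ is transcendental for every algebraic $z$ with $0<|z|<1$. Since $P(\beta_c)=r(\beta_c)$ and $r$ is a rational function over $\mathbb Q$, the number $\beta_c$ is not algebraic. (This last argument is that of Allouche and Cosnard \cite{AC1}.)
\end{proof}

\section{The critical point for $\SPN$}

The second critical point is the parameter at which the hypothesis of Proposition \ref{prop:fold}(b) starts to hold. Indeed, $c\le\beta$ is equivalent to $\beta^2-(N+1)\beta+1\le0$, and so to
\[
\beta\ge\alpha_c:=\frac{N+1-\sqrt{(N-1)(N+3)}}2 .
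\]
We have $\alpha_c>1/(2N-1)$, because $c=1/2$ at $\beta=1/(2N-1)$, and $\alpha_c<\beta_c$ by \eqref{eq:cb}.

\begin{theorem}[{\cite[Theorem 5.1]{KLD}}]\label{th:S}
Let $N\ge2$.

{\rm(1)} If $\beta\in(1/(2N-1),\alpha_c)$, then $\dim_H\SPN>0$.

{\rm(2)} If $\beta\in[\alpha_c,1/N)$, then $|\SPN|=\aleph_0$.
\end{theorem}

We need the self-similarity criterion of \cite[Theorem 3.2]{KLD}, which goes back to Deng, He and Wen \cite{DHW} and Li, Yao and Zhang \cite{LYZ}. For completeness we include a condensed form of the proof in \cite{KLD}.

\begin{lemma}\label{lem:ss}
Let $t\in\UPN$ have code $(t_\ell)$, and put $m_\ell=N-1-|t_\ell|$. Then $t\in\SPN$ if and only if there is an $s\ge1$ with $m_\ell\le m_{\ell+s}$ for all $\ell\ge1$. In that case $(|t_\ell|)$ is eventually periodic.
\end{lemma}

\begin{proof}
If $x$ and $x-t$ lie in $\G$, then the difference of their digit sequences is a code of $t$, and so equals $(t_\ell)$. Thus $\G\cap(\G+t)$ consists of the points whose $\ell$-th digit lies in $\ON\cap(\ON+t_\ell)$ for all $\ell$. It is therefore a similar copy of
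\[
X=\Big\{\sum_{\ell\ge1}j_\ell\beta^\ell:\ j_\ell\in\{0,\dots,m_\ell\}\Big\}.
\]

Suppose that $m_\ell\le m_{\ell+s}$ for all $\ell$, and set $m_\ell=0$ for $\ell\le0$. Since $(m_\ell)$ is bounded, $m_\ell=m_{\ell-s}$ for large $\ell$. So the set $F$ of sums $\sum_{\ell\ge1} j_\ell\beta^\ell$ with $j_\ell\in\{0,\dots,m_\ell-m_{\ell-s}\}$ is finite, and $X=F+\beta^sX$ is self-similar.

Conversely, let $X$ be self-similar. We may assume that $X$ contains some $x>0$. One of the small copies of $X$ contains $0=\min X$. As $X$ is symmetric, this copy is $\rho X$ for some $\rho\in(0,1)$. Every nonzero point of $X$ lies in an interval $[\beta^k,M\beta^{k-1}]$, and $M<1$. So the numbers $\log_\beta(\rho^nx)$ are not dense modulo $1$, and $\log_\beta\rho$ is rational. Hence $\beta^sX\subseteq X$ for some $s\ge1$, and in particular $m_\ell\beta^{\ell+s}\in X$. Expansions with digits in $\ON$ are unique because $M<1$, so $m_\ell\le m_{\ell+s}$.
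\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}]
(1) Here $\beta<c$, so $\beta/(1-\beta^s)<c$ for some $s\ge 1$. Consider the codes with $t_\ell=\pm1$ when $s$ divides $\ell$, and $t_\ell=0$ otherwise. Their remainders satisfy $|x_k|\le\beta/(1-\beta^s)<c$. By Lemmas \ref{lem:unique} and \ref{lem:ss} they represent points of $\SPN$, and these points form a set of dimension $\log2/\log(\beta^{-s})>0$.

(2) Let $t\in\SPN\setminus\{-1,1\}$. For large $k$ we have $|x_{k-1}|,|x_k|<c\le\beta$. Then \eqref{eq:rem} forces $|t_k|\le1$, and
\[
|x_{k-1}|=\beta|x_k|\ \text{ if }t_k=0,\qquad |x_{k-1}|=\beta(1-|x_k|)\ \text{ if }|t_k|=1 .
\]
Since $(|t_\ell|)$ is eventually periodic, for large $n$ the number $|x_n|$ is the fixed point of a finite composition of the contractions $u\mapsto\beta u$ and $u\mapsto\beta(1-u)$. This leaves countably many possibilities for $x_n$, and hence for $t$. On the other hand, $1-\beta^n\in\SPN$ for all $n\ge1$, because the corresponding sequence $(m_\ell)=0^n(N-1)^\infty$ is nondecreasing.
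\end{proof}

\section{Final remarks}

Proposition \ref{prop:tent} holds for every $b\in(0,1)$, and so it also covers the two-digit case of \cite{GS}. Let $1/2<b<1$, and expand $y\in[-q_b,q_b]$ as $\sum_{\ell\ge0}\varepsilon_\ell b^\ell$ with $\varepsilon_\ell=\pm1$. The first digit is forced exactly when $|y|>q_b-2$. It is then the sign of $y$, and the next remainder has modulus $T_b(|y|)$. Up to a countable set, the points with a unique expansion are therefore those of $\pm K(b,q_b-2)$. The critical equation $P(b)=q_b-2$ is equivalent to $\sum_{\ell\ge 1}\tau_\ell b^\ell=1$, which defines the reciprocal of the original Komornik--Loreti constant.

\end{document}
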